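# Extreme terms in products of dual canonical basis elements

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** *In simply laced type, the elements $b_Z$ of the dual canonical basis are indexed by the irreducible components $Z$ of Lusztig's nilpotent varieties. Conjectures of Lapid–Mínguez and of Droschl suggest that the expansion of $b_Zb_{Z'}$ always begins with the generic extension $Z*Z'$, at a power of $q$ given by the generic dimension of a Hom space. This is known in type A when one component is rigid. We prove it, in all simply laced types, in two situations where both factors may be imaginary: 1) two general points of one of the components have no extension, the other component being arbitrary; 2) $Z$ is arbitrary and the Lusztig parameter of $Z'$ avoids finitely many affine hyperplanes. In particular, the conjectures hold for every pair after dilating one factor, and they hold without restriction in types $A_5$ and $D_4$. In situation 1), we also decide exactly when the two elements $q$-commute.*

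## 0. Introduction.

**0.1.** Let $U$ be a maximal unipotent subgroup of a simply laced semisimple complex group, and let $\mathcal B^*$ be the dual canonical basis of $\mathbb C_q[U]$. Berenstein and Zelevinsky [3] conjectured that the product of two $q$-commuting elements of $\mathcal B^*$ lies in $q^{\mathbb Z}\mathcal B^*$. Caldero [5] proved this inside his adapted algebras.

Leclerc [23] then found *imaginary* elements, that is, elements $b$ with $b^2\notin q^{\mathbb Z}\mathcal B^*$. He proposed to study the two ends of the expansion of $bb'$ in powers of $q$. For $b$ real (not imaginary), he conjectured that each end consists of a single term. This was proved by Kang, Kashiwara, Kim and Oh [16].

Their method needs a real factor. This article is about the ends of the expansion when there is none.

**0.2.** Let $\Pi$ be the preprojective algebra of the Dynkin diagram. Write $b_Z$ for the element of $\mathcal B^*$ attached to an irreducible component $Z$ of a variety of $\Pi$-modules. Let $\hom(Z,Z')$ and $\operatorname{ext}(Z,Z')$ be the dimensions of $\operatorname{Hom}_\Pi(M,N)$ and $\operatorname{Ext}^1_\Pi(M,N)$ for general $(M,N)\in Z\times Z'$. By Aizenbud and Lapid [1, Theorem 3.1], the middle terms of the general extensions
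$$0\to M\to S\to N\to 0$$
are dense in a component. We denote it by $Z*Z'$; it is written $Z'*Z$ in [1] and [21].

No power of $q$ below $q^{-\hom(Z,Z')}$ occurs in $b_Zb_{Z'}$, see 2.1. We call the pair $(Z,Z')$ *sharp* if $q^{-\hom(Z,Z')}b_{Z*Z'}$ does occur. When $(Z,Z')$ and $(Z',Z)$ are both sharp, the product has the shape
$$q^{\hom(Z,Z')}\,b_Zb_{Z'}=(b_{Z*Z'}+\cdots)+\cdots+q^{\operatorname{ext}(Z,Z')}(b_{Z'*Z}+\cdots).$$

In type A, sharpness implies two conjectures on representations of $p$-adic general linear groups, see 5.2. The first, due to Lapid and Mínguez [21, Conjecture 5.1], says that the generic extension gives a subrepresentation of the parabolic induction. The second, due to Droschl, see [10, Conjecture 1.3], says that $\hom(Z,Z')$ is the order of the pole of the standard intertwining operator.

After special cases in [21] and [22], Droschl [10] recently proved both conjectures in type A when one component is rigid, that is, has a dense orbit. The corresponding basis element is then real.

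**0.3.** We denote by $kZ$ the component whose Lusztig parameter is $k$ times that of $Z$. Our main result is the following.

**Theorem.** *The pairs $(Z,Z')$ and $(Z',Z)$ are both sharp in each of the following cases.*

*(a) $\operatorname{ext}(Z',Z')=0$ and $Z$ is arbitrary. In this case $b_{Z*Z'}$ and $b_{Z'*Z}$ have multiplicity one in $b_Zb_{Z'}$ at $q=1$.*

*(b) $Z$ is arbitrary and the Lusztig parameter $\mathbf m$ of $Z'$ satisfies $\ell(\mathbf m)\notin\{1,\dots,c_Z\}$ for all $\ell\in\mathcal L_Z$. Here $c_Z$ is an integer and $\mathcal L_Z$ is a finite set of integral linear forms, both depending only on $Z$.*

*In particular, $(Z,kZ')$ and $(kZ',Z)$ are sharp for every $Z'$ and every $k>c_Z$.*

Condition (a) concerns two independent general points of $Z'$, so it is weaker than rigidity. It holds for Leclerc's example in type $A_5$, and for every component in types $A_5$ and $D_4$. Under this condition we also settle the commutation problem of Berenstein and Zelevinsky: $b_Z$ and $b_{Z'}$ $q$-commute if and only if $\operatorname{ext}(Z,Z')=0$, see 5.1.

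We do not prove that every pair is sharp. The remaining case is described in 5.4.

**0.4.** The proof takes place in the torus of an adapted algebra, and it has three steps.

In Section 2, we bound the powers of $q$ by a computation of vanishing cycles. In type A this bound is due to Droschl, see [10, 2.5], who also combines vanishing cycles with hyperbolic restriction.

In Section 3, we show that a component is determined by the vertex of its Newton polytope in any given direction. This replaces the cancellation property of rigid components used in earlier work. The analogue for theta functions is the valuative independence of Cheung, Magee, Mandel and Muller [7]. Our proof is different: it compares two Euler classes on a moduli space.

In Section 4, we find a specific Laurent monomial in the image of the $R$-matrix, and we show that it can only come from $b_{Z*Z'}$.

## 1. Notations and recollections.

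**1.1.** Let $Q$ be an orientation of the diagram, $\chi$ its Euler form, and $(\,,\,)$ the symmetrization of $\chi$. For a dimension vector $\beta$, the group $G_\beta$ acts on the space $\mathbf E_\beta$ of representations of $Q$. The variety of $\Pi$-modules is
$$\Lambda_\beta=\{(x,\xi)\in T^*\mathbf E_\beta,\ [x,\xi]=0\}.$$
Each component $Z$ of $\Lambda_\beta$ is the closure of the conormal bundle of an orbit $O_Z$. The multiplicities of the indecomposables in $O_Z$ form the Lusztig parameter of $Z$. Let $\mathcal P_Z$ be the intersection cohomology sheaf of $\overline{O_Z}$.

Write a graded space as $V_1\oplus V_2$, with dimensions $\beta$ and $\beta'$. Let $\operatorname{Res}$ be the functor which restricts a complex on $\mathbf E_{\beta+\beta'}$ to the representations preserving $V_1$, then takes the direct image with proper supports to $\mathbf E_\beta\times\mathbf E_{\beta'}$. Let $n_j(Y)$ be the multiplicity of $(\mathcal P_Z\boxtimes\mathcal P_{Z'})[-j]$ in the semisimple complex $\operatorname{Res}\mathcal P_Y$. By Lusztig [25],
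$$b_Zb_{Z'}=\sum_{Y,j}n_j(Y)\,q^{-j-\chi(\beta',\beta)}\,b_Y. \tag{1.1.1}$$
This formula fixes our conventions. We shall use the usual symmetry:
$$q^ib_Y\text{ in }b_Zb_{Z'}\text{ and }q^{-i-(\beta,\beta')}b_Y\text{ in }b_{Z'}b_Z\text{ have the same multiplicity.}\tag{1.1.2}$$
We also have, by [8, Lemma 1],
$$\operatorname{ext}(Z,Z')=\hom(Z,Z')+\hom(Z',Z)-(\beta,\beta').\tag{1.1.3}$$

Transposition of modules defines an involution $Z\mapsto Z^\sigma$. The antiautomorphism $\sigma$ fixing the Chevalley generators sends $b_Z$ to $b_{Z^\sigma}$, see [18]. On Lusztig parameters, $\sigma$ is given by integral linear maps on finitely many cones, see [24].

**1.2.** By [29] and [30], $b_Z$ is the class of a self-dual simple graded module $L_Z$ over the quiver Hecke algebra in characteristic zero, and the product corresponds to the convolution $\circ$. This algebra is Morita equivalent to the extension algebra of the $\mathcal P_Z$, which is nonnegatively graded and semisimple in degree zero. So, in any module, the composition factors $q^iL_Y$ with $i$ minimal form a semisimple quotient.

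For nonzero modules $A$ and $B$ of weights $\beta$ and $\beta'$, there is a nonzero morphism
$$R_{A,B}:A\circ B\to q^{(\beta,\beta')-2\lambda(A,B)}B\circ A.$$
It is the leading coefficient of a functorial $R$-matrix with spectral parameter. The integer $\lambda$ is denoted $\widetilde\Lambda$ in [16]. For $L$ simple, we recall three facts from [16, Sections 2 and 3].

(R1) If $A'$ is a nonzero subquotient of $A$, then $\lambda(L,A')\le\lambda(L,A)$ and $\lambda(A',L)\le\lambda(A,L)$. If the latter is an equality, then $R_{A,L}$ induces $R_{A',L}$ on $A'\circ L$.

(R2) The functions $\lambda(L,-)$ and $\lambda(-,L)$ are additive for $\circ$. Moreover, $R_{A\circ B,L}$ is the composite of $A\circ R_{B,L}$ followed by $R_{A,L}\circ B$.

(R3) Let $X$ and $X'$ be real simple modules with $X\circ X'$ simple. Then $\operatorname{Im}R_{X,L}$ is simple, and $\lambda(X',\operatorname{Im}R_{X,L})=\lambda(X',X)+\lambda(X',L)$.

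**1.3.** Let $D_1,\dots,D_\nu$ be the indecomposable representations of $Q$. Set $T_k=\Pi\otimes_{\mathbb CQ}D_k$ and $T=\bigoplus_kT_k$. By [13] and [14], $T$ is a cluster-tilting module and $E=\operatorname{End}_\Pi(T)^{op}$ has finite global dimension. Let $J$ be the stable quotient of $E$. The $J$-modules are the $E$-modules which vanish at the projective summands of $T$. For a $\Pi$-module $M$, set
$$PM=\operatorname{Hom}_\Pi(T,M),\qquad \underline PM=J\otimes_EPM,\qquad FM=\operatorname{Ext}^1_\Pi(T,M).$$
The last two are $J$-modules.

We identify $K_0(E)$ with $\mathbb Z^\nu$ through the basis $e_k=[PT_k]$. Its Euler form $\langle\,,\,\rangle$ is unimodular, and $\langle e_k,X\rangle=\dim X_k$. Each $M$ has a resolution
$$0\to T^1\xrightarrow{f}T^0\to M\to0$$
with $T^0,T^1\in\operatorname{add}T$, and $P$ turns it into a projective resolution. The *index* of $M$ is $g=[PM]$. If $M=(x,\xi)$, then
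$$\langle e_k,g\rangle=\dim\operatorname{Hom}_\Pi(T_k,M)=\dim\operatorname{Hom}_Q(D_k,x).\tag{1.3.1}$$
So the index $g_Z$ of a general point of $Z$ is an injective integral linear function of the Lusztig parameter.

Choose $T^0$ and $T^1$ which resolve a general point of $Z$. The cokernels of all injective maps $T^1\to T^0$ form an irreducible family, whose closure contains $Z$ and hence equals $Z$. Thus *a general point of $Z$ is the cokernel of a general $f$*.

For a $J$-module $X$ and $C\in D^b(E)$, there is a natural duality [19]
$$\operatorname{Hom}(C,X)\simeq\operatorname{Hom}(X,C[3])^*.\tag{1.3.2}$$
In particular, $\langle C,X\rangle=-\langle X,C\rangle$.

**Lemma.** *Let $M$ and $N$ have indices $g$ and $h$, and let $X$ be a $J$-module.*

*(i) There is a morphism $FM[-2]\to PM$ which induces a bijection $\operatorname{Hom}(X,FM)\to\operatorname{Ext}^2_E(X,PM)$ and an injection $\operatorname{Ext}_E^1(X,FM)\to\operatorname{Ext}^3_E(X,PM)$.*

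*(ii) $\langle g,X\rangle=\dim\operatorname{Hom}(\underline PM,X)-\dim\operatorname{Hom}(X,FM)$. Moreover, $FM$ is the kernel of the map $I^1\to I^0$ of injective $J$-modules obtained from $\underline Pf$ by the Nakayama functor.*

*(iii) $\dim\operatorname{Hom}_\Pi(M,N)=\langle g,h\rangle+\dim\operatorname{Hom}(\underline PN,FM)$.*

*(iv) Every map $\varphi:\underline PN\to FM$ is the connecting map of an extension $0\to M\to S\to N\to0$. The index of $S$ is $g+h-[\operatorname{Im}\varphi]$, and there is an exact sequence $0\to FM/\operatorname{Im}\varphi\to FS\to FN$.*

*Proof.* An injective envelope $M\subset I$ gives an exact sequence
$$0\to PM\to PI\to P(I/M)\to FM\to0.$$
By (1.3.2), $\operatorname{Ext}^i(X,PI)=0$ for all $i$, and $\operatorname{Ext}^i(X,P(I/M))=0$ for $i\le1$. This gives (i). It follows that $\operatorname{Ext}^1_E(PM,X)\simeq\operatorname{Hom}(X,FM)^*$, whence (ii).

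The functor $P$ is fully faithful. A map $T^1\to N$ which factors through an injective module extends to $T^0$, so $\operatorname{Ext}_E^1(PM,PN)=\operatorname{Ext}_E^1(PM,\underline PN)$. This gives (iii).

Finally, $\operatorname{Hom}(\underline PN,FM)$ is the kernel of $\operatorname{Ext}_\Pi^1(T^0,M)\to\operatorname{Ext}_\Pi^1(T^1,M)$, where $T^\bullet$ now resolves $N$. This kernel is the image of $\operatorname{Ext}_\Pi^1(N,M)$. The rest of (iv) is the long exact sequence. $\diamondsuit$

**1.4.** In Laurent expansions we always set $q=1$. Let $(\rho_Z)$ be the dual semicanonical basis [26]. It has the same crystal as $\mathcal B^*$, by [18] and [26]. So the transition matrix is unitriangular for the lexicographic order on string parameters. In particular, *the coefficient of $\rho_Z$ in $b_Z$ is $1$*.

Let $z_k$ be the element $\rho_Z$ for the component $Z$ of $T_k$. The $z_k$ are the flag minors of a reduced word [14]; up to $\sigma$, they generate one of Caldero's adapted algebras. By [5, Theorem 2.2], every monomial $z^a$ with $a\in\mathbb N^\nu$ is dual canonical. It is the class of a real simple module $X^a$, attached to the rigid module $\bigoplus T_k^{a_k}$ of index $a$.

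By [15], for $M$ general in $Z$,
$$\rho_Z=\sum_u\operatorname{Euler}(\operatorname{Gr}_uFM)\,z^{g_Z-u},\tag{1.4.1}$$
where $\operatorname{Gr}_u$ is the variety of submodules of class $u\in K_0(E)$. So every element of $\mathbb C[U]$ is a Laurent polynomial in the $z_k$. We denote its Newton polytope by $\operatorname{Newt}$.

Let $A$ be a module over the quiver Hecke algebra, and let all coordinates of $a$ be large. Up to shifts, the composition factors of $X^a\circ A$ are the $X^{a+m}$ such that $z^m$ occurs in $[A]$. In particular, $[A]$ has nonnegative Laurent coefficients.

**1.5.** Let $\theta\in\mathbb Q^\nu$. A $J$-module $X$ is *$\theta$-semistable* if $\langle\theta,X\rangle=0$ and $\langle\theta,-\rangle\le0$ on its submodules. These modules form an abelian category of finite length, whose simple objects are called stable.

The following facts are standard, see [2] and [11]. Among the submodules of a $J$-module $F$ which maximize $\langle\theta,-\rangle$, there is a smallest one $t_\theta F$ and a largest one $\bar t_\theta F$. The quotient $\bar t_\theta F/t_\theta F$ is semistable. The form $\langle\theta,-\rangle$ is positive on the nonzero quotients of $t_\theta F$, and negative on the nonzero submodules of $F/\bar t_\theta F$.

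For $M$ general in $Z$, set
$$m_\theta(Z)=g_Z-[t_\theta FM].$$
For every submodule $V\subset FM$ we have $\langle g_Z-[V],\theta\rangle=\langle g_Z,\theta\rangle+\langle\theta,V\rangle$. Also, $t_\theta FM$ is the only submodule in its class. By (1.4.1), $\operatorname{Newt}\rho_Z$ is therefore the convex hull of the $g_Z-[V]$. Its vertices are the $m_\theta(Z)$, and they have coefficient $1$.

## 2. A bound on the powers of $q$.

**2.1. Proposition.** *If $q^ib_Y$ occurs in $b_Zb_{Z'}$, then $i\ge-\hom(Z,Z')$. If equality holds, then $O_{Z*Z'}\subset\overline{O_Y}$.*

*Proof.* Choose a general pair $M=(x_1,\xi_1)\in Z$ and $N=(x_2,\xi_2)\in Z'$, and set $(x,\xi)=M\oplus N$. Let $\mathbb C^*$ act with weight $1$ on $V_1$ and weight $0$ on $V_2$. The superscripts $+,0,-$ refer to the weights of this action. On equivariant complexes, $\operatorname{Res}$ is hyperbolic restriction: $*$-restriction to $\mathbf E^0\oplus\mathbf E^+$, followed by $!$-restriction to $\mathbf E^0$.

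*Reduction to a slice.* Choose a $\mathbb C^*$-stable complement $\mathfrak m$ of $\operatorname{End}_Q(x)$ in $\operatorname{Lie}G_{\beta+\beta'}$, and a $\mathbb C^*$-stable complement $\mathfrak s$ of $[\mathfrak m,x]$ in $\mathbf E$. Set $\Sigma=x+\mathfrak s$. The equivariant map $(u,y)\mapsto(1+u)\cdot y$ identifies $\mathfrak m\times\Sigma$ with $\mathbf E$ analytically near $x$. It identifies $\mathcal P_Y$ with $\mathbb C_{\mathfrak m}[\dim\mathfrak m]\boxtimes K$, where $K=\mathcal P_Y|_\Sigma[-\dim\mathfrak m]$ is perverse near $x$. So, near $x$,
$$\operatorname{Res}\mathcal P_Y=\mathbb C_{\mathfrak m^0}[\dim\mathfrak m-2\dim\mathfrak m^+]\boxtimes\operatorname{Res}K,\qquad \mathcal P_Z\boxtimes\mathcal P_{Z'}=\mathbb C_{\mathfrak m^0}[\dim\mathfrak m^0]\boxtimes\mathbb C_x.$$
If $n_j(Y)\ne0$, then $\operatorname{Res}K$ has a summand $\mathbb C_x[-d]$ near $x$, with
$$d=j+\dim\mathfrak m^--\dim\mathfrak m^+=j+\dim\operatorname{Hom}_Q(x_2,x_1)-\dim\operatorname{Hom}_Q(x_1,x_2).$$

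*The space of extensions.* We have $\mathfrak s^+\simeq\operatorname{Ext}^1_Q(x_2,x_1)$. For $u\in\operatorname{Hom}_Q(x_1,x_2)$, the conormal vector $[u,\xi]$ is a linear form on $\mathfrak s^+$. It vanishes exactly when $u\in\operatorname{Hom}_\Pi(M,N)$. Let $\mathfrak k\subset\mathfrak s^+$ be the common kernel of these forms. Then
$$\dim\mathfrak k=\dim\operatorname{Ext}^1_Q(x_2,x_1)-\dim\operatorname{Hom}_Q(x_1,x_2)+\hom(Z,Z').$$
Suppose that $(x+y,\xi+\eta)\in\Lambda$, with $y\in\mathfrak s^+$ and $\eta$ of positive weight. Then $[y,\xi]+[x,\eta]=0$. Pairing with $u$ shows that $y\in\mathfrak k$. Every extension of $N$ by $M$ is isomorphic to such a point, so $x+\mathfrak k$ meets $O_{Z*Z'}$.

*Vanishing cycles.* Let $\phi$ be the functor of vanishing cycles for the invariant function $y\mapsto\xi(y-x)$ on $\Sigma$, normalized to preserve perverse sheaves. It commutes with hyperbolic restriction [27], [28]. Hence the stalk of $\operatorname{Res}\phi K$ at $x$ is nonzero in degree $d$.

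For $y\in\Sigma$ near $x$, let $\zeta(y)$ be the unique covector which vanishes on $[\mathfrak m,y]$ and agrees with $\xi$ on $\mathfrak s$. The map $\zeta$ is equivariant, and $\zeta(x)=\xi$. The singular support of $\mathcal P_Y$ lies in $\Lambda$. So $(y,\zeta(y))\in\Lambda$ whenever $y$ is in the support of $\phi K$.

Suppose moreover that $y=y^0+y^+$ has no component of negative weight. Passing to the limit under $\mathbb C^*$ gives a point $(y^0,\zeta(y^0))$ of $\Lambda_\beta\times\Lambda_{\beta'}$ close to $(M,N)$. As $(M,N)$ is general, $y^0$ lies in $O_Z\times O_{Z'}$. By transversality, $y^0=x$. The previous paragraph then gives $y^+\in\mathfrak k$.

Let $K'$ be the $*$-restriction of $\phi K$ to $x+\mathfrak s^0+\mathfrak s^+$. Near $x$, it lies in perverse degrees $\le0$ and is supported on $x+\mathfrak k$. The stalk of $\operatorname{Res}\phi K$ at $x$ is the costalk of $K'$ at $x$. This costalk vanishes in degrees above the local dimension of the support of $K'$.

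So $d\le\dim\mathfrak k$, that is, $j+\chi(\beta',\beta)\le\hom(Z,Z')$. By (1.1.1), this is the first assertion. In case of equality, the support of $K'$ contains a nonempty open part of $x+\mathfrak k$. Then $x+\mathfrak k\subset\overline{O_Y}$, which is the second assertion. $\diamondsuit$

**2.2. Corollary.** *We have $\lambda(L_Z,L_{Z'})\le\hom(Z,Z')$. In case of equality, every composition factor of $\operatorname{Im}R_{L_Z,L_{Z'}}$ has the form $q^{-\hom(Z,Z')}L_Y$, with $\langle e_k,g_Y\rangle\le\langle e_k,g_{Z*Z'}\rangle$ for all $k$.*

*Proof.* Let $q^iL_Y$ be a factor of the image. It is a factor of both the source and the target. By (1.1.2), $q^ib_Y$ and $q^{-2\lambda-i}b_Y$ both occur in $b_Zb_{Z'}$, where $\lambda=\lambda(L_Z,L_{Z'})$. Now apply the proposition, (1.3.1) and semicontinuity. $\diamondsuit$

## 3. A component is determined by a vertex.

**3.1.** Fix $\theta\in\mathbb Q^\nu$ and a general point $M$ of a component, of index $g$. Set
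$$t=t_\theta FM,\qquad V=\bar t_\theta FM,\qquad W=V/t,\qquad m=g-[V].$$
Let $C$ be the cone of the composite $V[-2]\to FM[-2]\to PM$. It has class $m$, and its cohomology is $PM$ in degree $0$ and $V$ in degree $1$. Let $\operatorname{Rep}$ be the variety of $J$-modules with the dimension vector of $W$, and let $GL$ be the group acting on it.

**Lemma.** *(i) Let $X$ be a $J$-module such that $\langle\theta,-\rangle\ge0$ on its quotients. Then $\operatorname{Hom}(C,X[j])=0$ for $j\ge1$, and $\dim\operatorname{Hom}(C,X)=\langle m,X\rangle+\dim\operatorname{Hom}(V,X)$.*

*(ii) The dimension of $\operatorname{Rep}$ at $W$ is at least $\dim GL+\langle m,W\rangle$.*

*Proof.* (i) We have $\operatorname{Hom}(X,FM/V)=0$. By Lemma 1.3 (i), the map $\operatorname{Hom}(X,V)\to\operatorname{Ext}^2(X,PM)$ is bijective, and $\operatorname{Ext}^1(X,V)\to\operatorname{Ext}^3(X,PM)$ is injective. Moreover, $\operatorname{Ext}^i(X,PM)=0$ for $i\le1$. Hence $\operatorname{Hom}(X,C[i])=0$ for $i\le2$, and (1.3.2) gives the vanishing. The only contribution in negative degree is $\operatorname{Hom}(C,X[-1])=\operatorname{Hom}(V,X)$, whence the formula.

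(ii) Recall that $FM$ is the kernel of a general $f$ in $H=\operatorname{Hom}(I^1,I^0)$. On a dense open subset of $H$, the submodules $t\subset V$ of $I^1$ vary algebraically with $f$. Differentiating at $f$ gives Kodaira–Spencer maps
$$\kappa_V:H\to\operatorname{Ext}^1(V,V),\qquad\kappa_W:H\to\operatorname{Ext}^1(W,W).$$
They induce the same map $H\to\operatorname{Ext}^1(V,W)$, because the projection $V\to W$ deforms.

We first bound the rank of $\kappa_V$. For $\dot f\in H$, let $\dot V\in\operatorname{Hom}(V,I^1/V)$ be the variation of $V$. Differentiating $f|_V=0$ gives $\dot f|_V=-f\dot V$. As $I^0$ is injective, $\dot f|_V$ is arbitrary. So $\dot f\mapsto\dot V$ has rank at least $\dim\operatorname{Hom}(V,I^0)$. The map $\kappa_V$ is obtained by composing with the connecting map $\operatorname{Hom}(V,I^1/V)\to\operatorname{Ext}^1(V,V)$, whose kernel has dimension $\dim\operatorname{Hom}(V,I^1)-\dim\operatorname{End}V$. Therefore
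$$\operatorname{rank}\kappa_V\ge\langle g,V\rangle+\dim\operatorname{End}V=\dim\operatorname{Hom}(C,V).$$
The equality uses (i) and $\langle V,V\rangle=0$.

The morphism $C\to V[-1]$ induces an injection $\operatorname{Ext}^1(V,V)\to\operatorname{Hom}(C,V)$. So $H\to\operatorname{Hom}(C,V)$ is onto. The map $\operatorname{Hom}(C,V)\to\operatorname{Hom}(C,W)$ is also onto, by (i) applied to $t$. The composite factors through $\kappa_W$. As $\operatorname{Hom}(t,W)=0$, we obtain
$$\operatorname{rank}\kappa_W\ge\dim\operatorname{Hom}(C,W)=\langle m,W\rangle+\dim\operatorname{End}W.$$

A local trivialization of the family $W$ defines a map from an open subset of $GL\times H$ to $\operatorname{Rep}$. Its source is smooth, and its differential at $(1,f)$ has rank $\dim GL-\dim\operatorname{End}W+\operatorname{rank}\kappa_W$. This proves (ii). $\diamondsuit$

**3.2.** Let $M'$ be a general point of a second component, and define $V'$, $W'$, $m'$, $C'$ in the same way.

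**Proposition.** *If $m=m'$, then $[W]=[W']$.*

*Proof.* By symmetry, it is enough to show that $W'$ has a quotient of class $[W]$. We may assume that $W\ne0$ and that $\theta$ is integral.

Represent $C$ and $C'$ by bounded complexes of projective $E$-modules in degrees $\le1$. After adding contractible complexes, we may assume that they have the same term $B$ in degree $1$. Thus $V$ and $V'$ are quotients of $B$.

Consider the pairs $(X,p)$, where $X$ is a $\theta$-semistable $J$-module of class $[W]$, and $p:B\to X$ is a map whose image lies in no proper $\theta$-semistable submodule. View such a pair as a module over the one-point extension of $J$ by $J\otimes_EB$, with dimension $1$ at the new vertex. For a submodule $X'\subset X$ and a dimension $\epsilon\in\{0,1\}$ at the new vertex, take the weight
$$n\langle\theta,X'\rangle-\dim X'+\epsilon\dim X,\qquad\text{where }n>\dim X.$$
Our pairs are exactly the stable modules for this weight, and there are no strictly semistable ones. By King [20], they have a fine moduli space $\mathcal G$. It is projective because the algebra is finite dimensional. Let $\mathcal X$ be the universal module.

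By Lemma 3.1 (i), the complex of vector bundles $\operatorname{Hom}(C,\mathcal X)$ is fibrewise exact in degrees $\ge1$. So its cocycles of degree $0$ form a vector bundle $\mathcal V$, and in $K^0(\mathcal G)$ we have
$$[\mathcal V]=[\operatorname{Hom}(B,\mathcal X)]+\sum_km_k[\mathcal X_k].$$
The differential of the universal $p$ is a section $s$ of $\mathcal V$. It vanishes exactly when $p$ factors through $V$. In that case $p$ kills $t$ and induces a map $W\to X$. The image of this map is semistable, so the map is onto. Thus $s$ has a single zero $o$, namely the projection $B\to W$.

By Lemma 3.1 (ii), some irreducible component $\Gamma$ of $\mathcal G$ through $o$ has dimension at least
$$\dim\operatorname{Hom}(B,W)+\langle m,W\rangle=\operatorname{rank}\mathcal V.$$
Since the zero is isolated, $\dim\Gamma=\operatorname{rank}\mathcal V$ and $\int_\Gamma c_{top}(\mathcal V)>0$.

In the same way, $C'$ gives a bundle $\mathcal V'$ on $\mathcal G$, with a section $s'$. As $m=m'$, the two bundles have the same class, hence the same rank and the same Chern classes. So $s'$ vanishes somewhere on $\Gamma$. A zero of $s'$ is a surjection from $W'$ onto a module of class $[W]$. $\diamondsuit$

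**3.3. Theorem.** *For every $\theta\in\mathbb Q^\nu$, the map $Z\mapsto m_\theta(Z)$ is injective.*

*Proof.* Set $\delta=\sum_ke_k$, so that $\langle\delta,X\rangle=\dim X$, and set $\theta_s=\theta-s\delta$ for $s\ge0$. The module $t_{\theta_s}FM$ is a decreasing, right continuous step function of $s$, with rational jumps. Its left limit at $s$ is $\bar t_{\theta_s}FM$, and it is zero for large $s$.

Suppose that $m_{\theta_s}(Z)=m_{\theta_s}(Z')$ for $s=0$. By Proposition 3.2, the equality persists across every jump. For large $s$ it reads $g_Z=g_{Z'}$, so $Z=Z'$. $\diamondsuit$

**Corollary.** *The Newton polytope of a linear combination $\sum a_Y\rho_Y$ contains $\operatorname{Newt}\rho_Y$ whenever $a_Y\ne0$. In particular, $\operatorname{Newt}\rho_Z\subset\operatorname{Newt}b_Z$.*

*Proof.* For $\theta$ outside finitely many hyperplanes, the $\rho_Y$ which occur have distinct leading exponents for the form $\langle-,\theta\rangle$. The largest of these cannot cancel. The last assertion follows from 1.4. $\diamondsuit$

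## 4. The extreme terms.

In this section, $(M,N)$ is a general point of $Z\times Z'$. We set $g=g_Z$, $h=g_{Z'}$, $L=L_Z$, $L'=L_{Z'}$ and $t=t_hFM$.

**4.1.** The first lemma reads the $R$-matrix on Laurent expansions. For cluster monomials this idea is due to Kashiwara and Kim [17]; see also [6].

**Lemma.** *(i) If $z^{m'}$ occurs in $b_{Z'}$, then $\langle e_k,m'\rangle\le\langle e_k,h\rangle$ for all $k$.*

*(ii) If $z^m$ occurs in $b_Z$, then $\langle m,h\rangle\le\lambda(L,L')$. In case of equality, $z^{m+h}$ occurs in the class of $\operatorname{Im}R_{L,L'}$.*

*Proof.* By Corollary 2.2 and (1.3.1), $\lambda(X^a,L')\le\langle a,h\rangle$. In particular, $\lambda(X^a,X^{a'})\le\langle a,a'\rangle$. The two $R$-matrices between $X^a$ and $X^{a'}$ are isomorphisms. Comparing their degrees and using (1.1.3), we get
$$\lambda(X^a,X^{a'})+\lambda(X^{a'},X^a)=\langle a,a'\rangle+\langle a',a\rangle.$$
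So $\lambda(X^a,X^{a'})=\langle a,a'\rangle$.

For $a'$ large, $X^{a'+m'}$ is a composition factor of $X^{a'}\circ L'$. Then (R1) and (R2) give
$$\langle a,m'\rangle\le\lambda(X^a,L')\le\langle a,h\rangle.$$
This proves (i). By Corollary 3.3, $h\in\operatorname{Newt}b_{Z'}$. Hence $\lambda(X^a,L')=\langle a,h\rangle$.

For $a$ large, the simple module $\operatorname{Im}R_{X^a,L'}$ is some $X^{a+m'}$, up to a shift. By (R3) with $X'=X^{e_k}$, we have $\langle e_k,m'\rangle=\langle e_k,h\rangle$ for all $k$. So $m'=h$.

Now $X^{a+m}$ is a composition factor of $X^a\circ L$ for $a$ large. Thus
$$\langle a+m,h\rangle=\lambda(X^{a+m},L')\le\lambda(X^a\circ L,L')=\langle a,h\rangle+\lambda(L,L').$$
Suppose that equality holds. By (R1), $X^{a+m+h}$ is a composition factor of $\operatorname{Im}R_{X^a\circ L,L'}$. By (R2), this image is a quotient of $X^a\circ\operatorname{Im}R_{L,L'}$. This proves (ii). $\diamondsuit$

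**4.2.** Let $c$ be the largest dimension of the varieties $\operatorname{Gr}_uFM$. It depends only on $Z$. We say that $Z'$ is *far from the walls of $Z$* if, for every submodule $V\subset FM$, the nonnegative integer $\langle h,t\rangle-\langle h,V\rangle$ is either $0$ or greater than $c$. Every $kZ'$ with $k>c$ has this property.

For large multiples, the dimension formula below is a theorem of Fei [11]. We also need the image of a general map.

**Lemma.** *(i) If $Z'$ is far from the walls of $Z$, then a general map $\underline PN\to FM$ has image $t$.*

*(ii) If $Z'$ is far from the walls of $Z$, or if $\operatorname{ext}(Z',Z')=0$, then every map $\underline PN\to FM$ lands in $t$, and*
$$\hom(Z,Z')=\langle g-[t],h\rangle.$$

*Proof.* Fix $M$. The module $\underline PN$ is the cokernel of a general $f$ in $H=\operatorname{Hom}(\underline PT^1,\underline PT^0)$.

Let $(V_y)$ be a family of $J$-modules of class $u$, parametrized by a variety of dimension $d$. Consider the triples $(y,p,f)$ with $p:\underline PT^0\to V_y$ surjective and $pf=0$. They form a variety of dimension at most $d+\langle h,u\rangle+\dim H$. So, for general $f$,
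$$\dim\{(y,p),\ p:\underline PN\twoheadrightarrow V_y\}\le d+\langle h,u\rangle.\tag{4.2.1}$$

Suppose that $Z'$ is far from the walls of $Z$. By Lemma 1.3 (ii), $\operatorname{Hom}(\underline PN,FM)$ has dimension at least $\langle h,t\rangle$. By (4.2.1), the maps whose image $V$ satisfies $\langle h,V\rangle<\langle h,t\rangle$ form a subset of smaller dimension. So the image $V$ of a general map lies between $t$ and $\bar t_hFM$, and $V/t$ is $h$-semistable.

If $V\ne t$, then $\underline PN$ maps onto one of the finitely many stable factors $X$ of $\bar t_hFM/t$. As $\langle h,X\rangle=0$, (4.2.1) shows that there are only finitely many such surjections. But $\mathbb C^*$ acts freely on them, so there are none. This proves (i). It follows that all maps land in $t$. By (4.2.1) again, they form a space of dimension exactly $\langle h,t\rangle$.

Suppose instead that $\operatorname{ext}(Z',Z')=0$. By [9], a general point of $kZ'$ is the direct sum of $k$ general points of $Z'$. Apply the previous case to $kZ'$ with $k>c$. We find again that all maps $\underline PN\to FM$ land in $t$, and that they form a space of dimension $\langle h,t\rangle$.

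In both cases, Lemma 1.3 (iii) gives $\hom(Z,Z')=\langle g,h\rangle+\langle h,t\rangle=\langle g-[t],h\rangle$. $\diamondsuit$

**4.3. Proposition.** *For every $Z$, we have $\operatorname{Newt}b_Z=\operatorname{Newt}\rho_Z$, and the vertices have coefficient $1$ in $b_Z$.*

*Proof.* Let $z^m$ occur in $b_Z$. Apply Lemma 4.1, Corollary 2.2 and Lemma 4.2 to $(Z,kZ')$ with $k>c$, and divide by $k$. We get
$$\langle m,h\rangle\le\max_{V\subset FM}\langle g-[V],h\rangle\tag{4.3.1}$$
whenever $h$ is the index of a component. By (1.3.1), this covers the index of every module.

Let $\Phi$ be the lattice spanned by the $e_k$ with $T_k$ projective. For $h\in\Phi$, the number $\langle m,h\rangle$ depends only on the weight of $z^m$, and it equals $\langle g-[V],h\rangle$ for every $V$. So (4.3.1) depends only on $h$ modulo $\Phi$. The module $T_k$ and its cosyzygy have indices $e_k$ and $-e_k$ modulo $\Phi$. Hence (4.3.1) holds for all $h\in\mathbb Z^\nu$, and $m\in\operatorname{Newt}\rho_Z$. Corollary 3.3 gives the opposite inclusion.

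If $\rho_Y$ occurs in $b_Z$, then $\operatorname{Newt}\rho_Y\subset\operatorname{Newt}\rho_Z$. By Theorem 3.3, $\operatorname{Newt}\rho_Y$ contains no vertex of $\operatorname{Newt}\rho_Z$ unless $Y=Z$. This gives the coefficients. $\diamondsuit$

**4.4. Theorem.** *Suppose that $Z'$ is far from the walls of $Z$, or that $\operatorname{ext}(Z',Z')=0$. Then $\lambda(L,L')=\hom(Z,Z')$, and $q^{-\hom(Z,Z')}L_{Z*Z'}$ is a direct summand of $\operatorname{Im}R_{L,L'}$. In particular, it is a quotient of $L\circ L'$, and $(Z,Z')$ is sharp. If $\operatorname{ext}(Z',Z')=0$, then $L_{Z*Z'}$ has total multiplicity one in $L\circ L'$.*

*Proof.* The vertex $g-[t]=m_h(Z)$ is an exponent of $b_Z$. By Lemma 4.1, Corollary 2.2 and Lemma 4.2,
$$\langle g-[t],h\rangle\le\lambda(L,L')\le\hom(Z,Z')=\langle g-[t],h\rangle.$$
So these numbers are equal. By Corollary 2.2 and 1.2, $\operatorname{Im}R_{L,L'}$ is semisimple. By Lemma 4.1 (ii), it has a summand $q^{-\hom(Z,Z')}L_Y$ such that $b_Y$ contains the monomial $z^e$, where
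$$e=g+h-[t].$$

It remains to show that $Y=Z*Z'$. Let $S$ be a general extension of $N$ by $M$. By Lemma 1.3 (iv), its connecting map $\varphi:\underline PN\to FM$ is general, and $g_{Z*Z'}=g+h-[\operatorname{Im}\varphi]$.

Suppose first that $Z'$ is far from the walls of $Z$. Then $\operatorname{Im}\varphi=t$, so $g_{Z*Z'}=e$. Lemma 4.1 (i), applied to $Y$, and Corollary 2.2 give
$$\langle e_k,e\rangle\le\langle e_k,g_Y\rangle\le\langle e_k,e\rangle\qquad\text{for all }k.$$
Hence $g_Y=e$ and $Y=Z*Z'$.

Suppose now that $\operatorname{ext}(Z',Z')=0$. Choose a second general point $N'$ of $Z'$, so that $\operatorname{Ext}^1_\Pi(N',N)=0$. By Lemma 1.3 (iv), $\operatorname{Hom}(\underline PN',FN)=0$. By Lemma 1.3 (ii), $\langle h,-\rangle\le0$ on the submodules of $FN$.

Set $\theta=h-\varepsilon\delta$, with $\varepsilon>0$ rational and small. The form $\langle\theta,-\rangle$ has a unique maximizer among the submodules of $FM$, namely $t$. It also has a unique maximizer among those of $FN$, namely $0$. By Proposition 4.3, $e$ is the unique exponent of $b_Zb_{Z'}$ which maximizes $\langle-,\theta\rangle$, and it has coefficient $1$. All Laurent coefficients are nonnegative. So $b_Y$ occurs only once in the product, and $m_\theta(Y)=e$.

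On the other hand, $\operatorname{Im}\varphi\subset t$. The exact sequence $0\to FM/\operatorname{Im}\varphi\to FS\to FN$ then shows that $t_\theta FS=t/\operatorname{Im}\varphi$. Therefore
$$m_\theta(Z*Z')=g+h-[\operatorname{Im}\varphi]-[t/\operatorname{Im}\varphi]=e.$$
By Theorem 3.3, $Y=Z*Z'$. $\diamondsuit$

**4.5.** *Proof of Theorem 0.3.* Consider the forms $h\mapsto\langle h,V\rangle-\langle h,V'\rangle$, where $V$ and $V'$ are submodules of $FM$. They are finitely many integral linear forms in the Lusztig parameter of $Z'$, and they depend only on $Z$. If none of them takes a value in $\{1,\dots,c\}$, then $Z'$ is far from the walls of $Z$. So Theorem 4.4 gives (a) and (b) for the pair $(Z,Z')$.

Transposition reverses morphisms and extensions. So $(Z',Z)$ is sharp if and only if $(Z^\sigma,Z'^\sigma)$ is, and the multiplicities are the same. Condition (a) is invariant under $\sigma$. For (b), compose the forms attached to $Z^\sigma$ with the finitely many linear pieces of $\sigma$, and add the results to the previous forms to obtain $\mathcal L_Z$. Take for $c_Z$ the larger of the two constants attached to $Z$ and $Z^\sigma$. $\diamondsuit$

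## 5. Applications and examples.

**5.1.** We return to the question of Berenstein and Zelevinsky.

**Corollary.** *Suppose that $\operatorname{ext}(Z',Z')=0$, and let $Z$ be arbitrary. The following are equivalent:*

*(i) $b_Z$ and $b_{Z'}$ $q$-commute;*

*(ii) $Z*Z'=Z'*Z$;*

*(iii) $\operatorname{ext}(Z,Z')=0$;*

*(iv) up to a power of $q$, $b_Zb_{Z'}$ is a sum of elements of $\mathcal B^*$.*

*Proof.* By Proposition 2.1, (1.1.2) and (1.1.3), the exponents of $q$ in $q^{\hom(Z,Z')}b_Zb_{Z'}$ lie between $0$ and $\operatorname{ext}(Z,Z')$. By Theorem 0.3 (a), the coefficient of $b_{Z*Z'}$ is exactly $1$, and that of $b_{Z'*Z}$ is exactly $q^{\operatorname{ext}(Z,Z')}$. So (ii), (iii) and (iv) are equivalent. By (1.1.2), (iv) implies (i).

Finally, $b_{Z*Z'}$ occurs only at the lowest power of $q$ in $b_Zb_{Z'}$, and only at the highest power in $b_{Z'}b_Z$. If the two products are proportional, each of them involves a single power of $q$. So (i) implies (iv). $\diamondsuit$

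**5.2.** In type A, the components correspond to multisegments $\mathfrak m$, hence to irreducible representations $\pi(\mathfrak m)$ of $p$-adic general linear groups. Through affine Hecke algebras [4], [29], convolution becomes the parabolic induction $\times$. The irreducible quotients of $\pi'\times\pi$ are the irreducible subrepresentations of $\pi\times\pi'$. By [10, Theorem 2.1], the order of the pole of the intertwining operator is the opposite of the lowest exponent of $q$ in (1.1.1).

With $*$ now written in the order of [21], Theorem 0.3 gives the following.

**Corollary.** *The embedding $\pi(\mathfrak m*\mathfrak n)\hookrightarrow\pi(\mathfrak m)\times\pi(\mathfrak n)$ conjectured by Lapid and Mínguez, and the pole formula conjectured by Droschl, hold in the following cases.*

*(i) The component $Z$ of $\mathfrak m$, or that of $\mathfrak n$, satisfies $\operatorname{ext}(Z,Z)=0$.*

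*(ii) One multisegment is arbitrary, and the other lies outside finitely many affine hyperplanes, determined by the first one and by the rank.*

*In particular, for all $\mathfrak m$ and $\mathfrak n$, they hold for $(\mathfrak m,k\mathfrak n)$ and for $(k\mathfrak m,\mathfrak n)$ as soon as $k$ is large enough.* $\diamondsuit$

**5.3. Corollary.** *In types $A_5$ and $D_4$, every pair is sharp, and Corollary 5.1 applies to every pair.*

*Proof.* In these types $\Pi$ is tame, see [12]. Let $Z$ be a component whose general point $M$ is indecomposable and not rigid. The orbit of $M$ has codimension one, so $\dim\operatorname{Ext}_\Pi^1(M,M)=2$.

We have $\hom(Z,Z)<\dim\operatorname{End}M$. Otherwise the identity of $M$ would deform to isomorphisms with all nearby points of $Z$. By (1.1.3), $\operatorname{ext}(Z,Z)$ is even and less than $2$, hence zero. The same equality is clear for rigid components. By the canonical decomposition [9], it then holds for every component. $\diamondsuit$

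**Example.** Leclerc's component $Z$ in type $A_5$ has dimension vector $(1,2,2,2,1)$, with $\hom(Z,Z)=2$ and $Z*Z=2Z$. His identity [23] has the form $b_Z^2=q^{-2}(b_{2Z}+b_Y)$ with $Y\ne 2Z$. It agrees with Theorem 0.3. It also shows that the sum in Corollary 5.1 (iv) may have several terms.

**5.4. Remark.** Sharpness remains open when $\operatorname{ext}(Z,Z)$ and $\operatorname{ext}(Z',Z')$ are both positive and each component lies on an exceptional hyperplane of the other. The proof of Theorem 4.4 would need two further facts in that case. One is the equality $\dim\operatorname{Hom}(\underline PN,FM)=\langle h,t\rangle$ without dilation. The other is that $Z*Z'$ is among the summands of $\operatorname{Im}R_{L,L'}$ which contain the monomial $z^e$.

## BIBLIOGRAPHY

[1] A. AIZENBUD and E. LAPID. *A binary operation on irreducible components of Lusztig's nilpotent varieties I*, arXiv:2103.12027.

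[2] P. BAUMANN, J. KAMNITZER and P. TINGLEY. *Affine Mirković–Vilonen polytopes*, Publ. Math. IHÉS 120 (2014).

[3] A. BERENSTEIN and A. ZELEVINSKY. *String bases for quantum groups of type $A_r$*, Adv. Soviet Math. 16, Part 1 (1993).

[4] J. BRUNDAN and A. KLESHCHEV. *Blocks of cyclotomic Hecke algebras and Khovanov–Lauda algebras*, Invent. Math. 178 (2009).

[5] P. CALDERO. *Adapted algebras for the Berenstein–Zelevinsky conjecture*, Transform. Groups 8 (2003).

[6] P. CAO, R. FUJITA and K. MURAKAMI. *Partial $F$-invariants and cluster categorifications*, arXiv:2609.08781.

[7] M.-W. CHEUNG, T. MAGEE, T. MANDEL and G. MULLER. *Valuative independence and cluster theta reciprocity*, arXiv:2505.09585.

[8] W. CRAWLEY-BOEVEY. *On the exceptional fibres of Kleinian singularities*, Amer. J. Math. 122 (2000).

[9] W. CRAWLEY-BOEVEY and J. SCHRÖER. *Irreducible components of varieties of modules*, J. Reine Angew. Math. 553 (2002).

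[10] J. DROSCHL. *Socle formulas and pole orders in type A via vanishing cycles*, arXiv:2612.02107.

[11] J. FEI. *Tropical $F$-polynomials and general presentations*, J. London Math. Soc. 107 (2023).

[12] C. GEISS, B. LECLERC and J. SCHRÖER. *Semicanonical bases and preprojective algebras*, Ann. Sci. École Norm. Sup. 38 (2005).

[13] C. GEISS, B. LECLERC and J. SCHRÖER. *Rigid modules over preprojective algebras*, Invent. Math. 165 (2006).

[14] C. GEISS, B. LECLERC and J. SCHRÖER. *Auslander algebras and initial seeds for cluster algebras*, J. London Math. Soc. 75 (2007).

[15] C. GEISS, B. LECLERC and J. SCHRÖER. *Generic bases for cluster algebras and the Chamber Ansatz*, J. Amer. Math. Soc. 25 (2012).

[16] S.-J. KANG, M. KASHIWARA, M. KIM and S.-J. OH. *Monoidal categorification of cluster algebras*, J. Amer. Math. Soc. 31 (2018).

[17] M. KASHIWARA and M. KIM. *Laurent phenomenon and simple modules of quiver Hecke algebras*, Compos. Math. 155 (2019).

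[18] M. KASHIWARA and Y. SAITO. *Geometric construction of crystal bases*, Duke Math. J. 89 (1997).

[19] B. KELLER and I. REITEN. *Cluster-tilted algebras are Gorenstein and stably Calabi–Yau*, Adv. Math. 211 (2007).

[20] A. KING. *Moduli of representations of finite dimensional algebras*, Quart. J. Math. 45 (1994).

[21] E. LAPID and A. MÍNGUEZ. *A binary operation on irreducible components of Lusztig's nilpotent varieties II*, arXiv:2111.05162.

[22] E. LAPID and A. MÍNGUEZ. *Socle formulas for rigid irreducible components of Lusztig's nilpotent varieties in type A*, arXiv:2610.26764.

[23] B. LECLERC. *Imaginary vectors in the dual canonical basis of $U_q(\mathfrak n)$*, Transform. Groups 8 (2003).

[24] G. LUSZTIG. *Canonical bases arising from quantized enveloping algebras*, J. Amer. Math. Soc. 3 (1990).

[25] G. LUSZTIG. *Quivers, perverse sheaves, and quantized enveloping algebras*, J. Amer. Math. Soc. 4 (1991).

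[26] G. LUSZTIG. *Semicanonical bases arising from enveloping algebras*, Adv. Math. 151 (2000).

[27] H. NAKAJIMA. *Lectures on perverse sheaves on instanton moduli spaces*, IAS/Park City Math. Ser. 24 (2017).

[28] T. RICHARZ. *Spaces with $\mathbb G_m$-action, hyperbolic localization and nearby cycles*, J. Algebraic Geom. 28 (2019).

[29] R. ROUQUIER. *Quiver Hecke algebras and 2-Lie algebras*, Algebra Colloq. 19 (2012).

[30] M. VARAGNOLO and E. VASSEROT. *Canonical bases and KLR-algebras*, J. Reine Angew. Math. 659 (2011).
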